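\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A quadratic form for horseshoes with internal tangencies]
{Lyapunov exponents from a single inequality:\\
Horseshoes with internal tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Luzzatto and Rios proved that, for a class of horseshoes containing a
homoclinic tangency, the Lyapunov exponents of all invariant measures stay
a definite distance from zero. We give a short proof. It rests on one
inequality, concerning a single iterate of the map, for the quadratic form
$dy^2/y-dx^2/x$. No return map is needed, and the two exponents are
estimated together.
\end{abstract}

\maketitle

\section{Introduction}

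\subsection{Hyperbolicity and tangencies}
This note concerns a class of $C^2$ diffeomorphisms $\Phi$ of the plane
introduced by Rios \cite{Rio}. Each has a horseshoe $\Lambda$ containing a
saddle, with eigenvalues $0<\lambda<1/3$ and $\sigma>3$, whose stable and
unstable manifolds are tangent along an orbit of $\Lambda$. The tangency is
created by a parabolic fold whose sharpness is measured by a parameter $c$.
It is \emph{internal}, meaning that periodic points accumulate on it. In a
uniformly hyperbolic set stable and unstable manifolds are transverse, so
$\Lambda$ is not such a set.

\subsection{Hyperbolicity and Lyapunov exponents}
Cao, Luzzatto and Rios \cite{CLR} discovered that nevertheless, if $c$ is
large, the Lyapunov exponents of all invariant probability measures on
$\Lambda$ avoid a fixed neighbourhood of zero. We prove their theorem in
the following explicit form. The class of maps is described in
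Section~\ref{maps}.

\begin{theorem}
Let $c\geq3$, and let $\mu$ be a $\Phi$-invariant probability measure on
$\Lambda$. At $\mu$-almost every point the two Lyapunov exponents satisfy
\[
\chi^-\leq\tfrac12\log\lambda<0<\tfrac12\log\sigma\leq\chi^+ .
\]
\end{theorem}

Taking $\mu$ to be supported on a periodic orbit, we recover uniform
hyperbolicity on periodic points.

\begin{corollary}
If $P\in\Lambda$ has period $k$, then $D\Phi^k_P$ has one eigenvalue of
modulus at least $\sigma^{k/2}$ and one of modulus at most $\lambda^{k/2}$.
\end{corollary}

The proof in \cite{CLR} estimates return times to the fold, shows case by
case that a conefield is invariant under the return map, and extends the
cones to the other points. It then estimates the growth of vectors as they
escape from the tangency and joins the pieces of orbit together. The stable
direction requires a parallel argument. Leplaideur and Rios
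\cite[\S2.2]{LR} refined this approach, and the rates $\sqrt\sigma$ and
$\sqrt\lambda$ already appear in their estimates for the return map.
Analogous theorems at the first bifurcation are known for the H\'enon
family, through the complex methods of Bedford and Smillie \cite{BS1,BS2},
and for H\'enon-like families \cite{CLR2}. We use none of these results.

Our argument combines two classical ideas. One is to detect hyperbolicity
by an indefinite quadratic form which increases along orbits. This is due
to Lewowicz \cite{Lew}; see Wojtkowski \cite{Woj} and Markarian \cite{Mar}
for its role in estimating Lyapunov exponents. The other is to compensate
for a critical point by a metric which is singular along its orbit. The
model is the Ulam--von Neumann map $z\mapsto4z(1-z)$, which doubles lengths
in the metric $dz^2/(z(1-z))$; compare the orbifold metrics of
\cite[\S19]{Mil}. What we add is the choice of the form
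\[
B=\frac{dy^2}{y}-\frac{dx^2}{x},
\]
and the observation that for this form the passage through the fold is
controlled by the Cauchy--Schwarz inequality, at any distance from the
tangency.

\subsection{Overview of the paper}
In Section~\ref{maps} we describe the maps and record two elementary
properties of the fold. Section~\ref{form} contains the inequality for $B$.
In Section~\ref{lyapunov} we iterate it and obtain the theorem. The only
result quoted in the proof is Oseledets' theorem.

\section{Horseshoes with internal tangencies}\label{maps}

We follow \cite[\S2]{CLR} and \cite[\S2.1]{LR}, listing only the conditions
that we need. Fix
\[
0<\lambda<1/3,\qquad \sigma>3,\qquad 2/3<q<1,\qquad c\geq3 .
\]
The square $Q=[0,1]^2$ is divided, from bottom to top, into five horizontal
strips $R_1,\dots,R_5$. The map $\Phi=(X,Y)$ is a $C^2$ diffeomorphism of
$\mathbb R^2$ with the following properties, where subscripts $x,y$ denote
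partial derivatives.

\begin{itemize}
\item[(H1)] On $R_1=[0,1]\times[0,1/\sigma]$ we have
$\Phi(x,y)=(\lambda x,\sigma y)$. On each of $R_3$ and $R_5$ the map is
affine, with derivative $\pm\operatorname{diag}(\lambda,\sigma)$.
\item[(H2)] The image of $R_2$ is disjoint from $Q$.
\item[(H3)] Two disjoint graphs over $[0,1]$ bound a region
$\hat R_4\subset R_4$. These graphs and the set $R_4\setminus\hat R_4$ are
mapped into $R_2$. Vertical segments of $\hat R_4$ are mapped to parabolas:
\begin{equation}\label{parabola}
c(X-q)^2=Y+\lambda x\qquad\text{on }\hat R_4 .
\end{equation}
\item[(H4)] On $\hat R_4$ we have $\langle\Phi_x,\Phi_y\rangle=0$, and on
its left side $\|\Phi_y(0,y)\|\geq\sigma$.
\end{itemize}

The horseshoe is $\Lambda=\bigcap_{n\in\mathbb Z}\Phi^n(Q)$, the saddle is
the origin $O$, and the tangency occurs at $(q,0)$. By (H2) and (H3),
\[
\Lambda\subset R_1\cup R_3\cup\hat R_4\cup R_5 .
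\]

\begin{remark}
In \cite{CLR} the bound $\|\Phi_y\|\geq\sigma$ is stated for $x=0$ and then
used on all of $\Lambda\cap\hat R_4$ (Lemmas 2 and 6 of the arXiv version).
We justify this passage below. It involves a convention left implicit
there, which we adopt: the horizontal segment from a point of
$\Lambda\cap\hat R_4$ to the left side of $Q$ lies in $\hat R_4$. Without
it, the condition at $x=0$ would carry no information about that point.
The convention has no other use here, so one may instead take the bound on
$\Lambda\cap\hat R_4$ as the hypothesis.
\end{remark}

For a point $P=(x,y)$ and a tangent vector $v=(a,b)$ at $P$, we write
\[
P'=\Phi(P)=(x',y'),\qquad v'=D\Phi_P\,v=(a',b').
\]

\begin{lemma}\label{fold}
If $P\in\Lambda\cap\hat R_4$, then
\begin{itemize}
\item[(i)] $y'<1/3$ and $x'>1/6$;
\item[(ii)] $\|v'\|\geq\sigma|b|$ for every tangent vector $v=(a,b)$ at $P$.
\end{itemize}
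\end{lemma}

\begin{proof}
(i) The point $P'$ lies on an arc of a convex parabola with both ends in
$R_2$, so it is not above $R_2$. As it belongs to $\Lambda$, it lies in
$R_1$, and $y'<1/3$. Now \eqref{parabola} gives $c(x'-q)^2<2/3$. Hence
$|x'-q|<1/2$ and $x'>1/6$.

(ii) Since $v'=a\Phi_x+b\Phi_y$ is an orthogonal sum, it suffices to show
that $\|\Phi_y(P)\|\geq\sigma$. By (H4) this follows if $\|\Phi_y\|$ is
non-decreasing in $x$ on $\hat R_4$. Let $N=(2c(X-q),-1)$. Differentiating
\eqref{parabola} gives
\[
\langle N,\Phi_x\rangle=\lambda,\qquad
\langle N,\Phi_y\rangle=0,\qquad
\langle N,\Phi_{yy}\rangle=-2cX_y^2 .
\]
Both $N$ and $\Phi_x$ are orthogonal to $\Phi_y\neq0$, so
$\Phi_x=\lambda N/\|N\|^2$. Differentiating
$\langle\Phi_x,\Phi_y\rangle=0$ in $y$, we conclude that
\[
\tfrac12\,\partial_x\|\Phi_y\|^2=-\langle\Phi_x,\Phi_{yy}\rangle
=2c\lambda X_y^2/\|N\|^2\geq0 . \qedhere
\]
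\end{proof}

\section{The quadratic form}\label{form}

Let $\Lambda^*$ be the invariant set of points of $\Lambda$ whose full
orbits avoid the coordinate axes. For a vector $v=(a,b)$ at
$P=(x,y)\in\Lambda^*$, put
\[
u=\frac{b^2}{y},\qquad s=\frac{a^2}{x},\qquad B(v)=u-s .
\]
Let $u'$ and $s'$ be the same quantities for the vector $v'$ at $P'$.

\begin{lemma}\label{main}
For every $P\in\Lambda^*$ and every tangent vector $v$ at $P$,
\begin{equation}\label{key}
u'-s'\geq\sigma u-\lambda s .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $P\in R_1\cup R_3\cup R_5$. Then
\[
y'\leq\sigma y\qquad\text{and}\qquad x'\geq\lambda x .
\]
Indeed, in $R_1$ these are equalities. Outside $R_1$ we have
$y'\leq1<\sigma y$, and $x'>\lambda\geq\lambda x$ because
$P'\notin\Phi(R_1)=[0,\lambda]\times[0,1]$. Since $|b'|=\sigma|b|$ and
$|a'|=\lambda|a|$, we get $u'\geq\sigma u$ and $s'\leq\lambda s$, which
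gives \eqref{key}.

Now suppose that $P\in\hat R_4$. Equation \eqref{parabola} and its
differential read
\[
c(x'-q)^2=y'+\lambda x,\qquad 2c(x'-q)\,a'=b'+\lambda a .
\]
By these identities and the Cauchy--Schwarz inequality,
\[
4c\,(y'+\lambda x)\,a'^2=(b'+\lambda a)^2
\leq(y'+\lambda x)\Bigl(\frac{b'^2}{y'}+\lambda\frac{a^2}{x}\Bigr).
\]
The factor $y'+\lambda x$, which is small near the tangency, cancels. As
$c\geq3$, we are left with
\[
12\,a'^2\leq u'+\lambda s .
\]
On the other hand, $y\geq1/\sigma$ and Lemma~\ref{fold} give
\[
\sigma u\leq\sigma^2b^2\leq a'^2+b'^2\leq a'^2+\tfrac13u'
\qquad\text{and}\qquad s'\leq6a'^2 .
\]
Adding, we obtain
\[
\sigma u+s'\leq7a'^2+\tfrac13u'
\leq\tfrac7{12}(u'+\lambda s)+\tfrac13u'\leq u'+\lambda s . \qedhere
\]
\end{proof}

Since $u,s\geq0$ and $\lambda<\sigma$, the right side of \eqref{key} is at
least $\sigma(u-s)$ and also at least $\lambda(u-s)$. Thus, whatever the
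sign of $B(v)$,
\begin{equation}\label{both}
B(v')\geq\sigma B(v)\qquad\text{and}\qquad B(v')\geq\lambda B(v).
\end{equation}

\section{Lyapunov exponents}\label{lyapunov}

The first inequality in \eqref{both} makes vertical vectors grow in the
future. The second makes horizontal vectors grow in the past.

\begin{lemma}\label{growth}
For every $P\in\Lambda^*\cup\{O\}$,
\[
\limsup_{n\to\infty}\frac1n\log\|D\Phi^n_P\|\geq\frac12\log\sigma,
\qquad
\limsup_{n\to\infty}\frac1n\log\|D\Phi^{-n}_P\|\geq-\frac12\log\lambda .
\]
\end{lemma}

\begin{proof}
This is clear at $O$, where $D\Phi=\operatorname{diag}(\lambda,\sigma)$.
For $P\in\Lambda^*$ and $n\geq0$, write $\Phi^{\pm n}(P)=(x_{\pm n},y_{\pm n})$ and let
\[
v_n=D\Phi^n_P(0,1),\qquad w_n=D\Phi^{-n}_P(1,0).
\]
Applying each inequality of \eqref{both} $n$ times, we find
\[
\frac{\|v_n\|^2}{y_n}\geq B(v_n)\geq\sigma^nB(v_0)=\frac{\sigma^n}{y_0},
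\qquad
\frac{\|w_n\|^2}{x_{-n}}\geq-B(w_n)\geq-\lambda^{-n}B(w_0)
=\frac{\lambda^{-n}}{x_0}.
\]
The positive number $y_n$ is multiplied by $\sigma$ at the next step
whenever $y_n\leq1/\sigma$, so $y_n>1/\sigma$ for infinitely many $n$.
Likewise $x_{-n}>0$ is divided by $\lambda$ at the next backward step
whenever $x_{-n}\leq\lambda$, so $x_{-n}>\lambda$ for infinitely many $n$.
Along these two sequences of times we have, respectively,
$\|v_n\|^2\geq\sigma^{n-1}$ and $\|w_n\|^2\geq\lambda^{-(n-1)}$.
\end{proof}

\begin{lemma}\label{measure}
Every invariant probability measure $\mu$ on $\Lambda$ gives full measure
to $\Lambda^*\cup\{O\}$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the bottom and left sides of $Q$. The sets $\Phi^n(I)$
and $\Phi^{-n}(J)$ decrease to $\{O\}$ as $n\to\infty$, so invariance gives
$\mu(I)=\mu(J)=\mu(\{O\})$. Hence $(I\cup J)\setminus\{O\}$ is a null set.
Its forward and backward iterates cover
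$\Lambda\setminus(\Lambda^*\cup\{O\})$.
\end{proof}

\begin{proof}[Proof of the theorem]
By Oseledets' theorem \cite{Ose}, for $\mu$-almost every $P$ the limits
\[
\chi^+(P)=\lim_{n\to\infty}\frac1n\log\|D\Phi^n_P\|,\qquad
\chi^-(P)=-\lim_{n\to\infty}\frac1n\log\|D\Phi^{-n}_P\|
\]
exist and are the largest and smallest Lyapunov exponents at $P$. In
dimension two there are no others. By Lemma~\ref{measure} we may assume
that $P\in\Lambda^*\cup\{O\}$. Lemma~\ref{growth} then gives
$\chi^+(P)\geq\frac12\log\sigma$ and $\chi^-(P)\leq\frac12\log\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS1} E. Bedford and J. Smillie,
\emph{Polynomial diffeomorphisms of $\mathbb C^2$. VIII: Quasi-expansion},
Amer. J. Math. \textbf{124} (2002), 221--271.

\bibitem{BS2} E. Bedford and J. Smillie,
\emph{Real polynomial diffeomorphisms with maximal entropy: II. Small
Jacobian}, Ergodic Theory Dynam. Systems \textbf{26} (2006);
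arXiv:math/0402355.

\bibitem{CLR} Y. Cao, S. Luzzatto and I. Rios,
\emph{Some non-hyperbolic systems with strictly non-zero Lyapunov exponents
for all invariant measures: horseshoes with internal tangencies},
Discrete Contin. Dyn. Syst. \textbf{15} (2006), 61--71; arXiv:math/0306041.

\bibitem{CLR2} Y. Cao, S. Luzzatto and I. Rios,
\emph{The boundary of hyperbolicity for H\'enon-like families},
Ergodic Theory Dynam. Systems \textbf{28} (2008); arXiv:math/0502235.

\bibitem{LR} R. Leplaideur and I. Rios,
\emph{Invariant manifolds and equilibrium states for non-uniformly
hyperbolic horseshoes}, arXiv:math/0601553.

\bibitem{Lew} J. Lewowicz,
\emph{Lyapunov functions and topological stability},
J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem{Mar} R. Markarian,
\emph{Billiards with Pesin region of measure one},
Comm. Math. Phys. \textbf{118} (1988), 87--97.

\bibitem{Mil} J. Milnor,
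\emph{Dynamics in one complex variable}, third edition,
Princeton University Press, 2006.

\bibitem{Ose} V. I. Oseledets,
\emph{A multiplicative ergodic theorem. Lyapunov characteristic numbers for
dynamical systems}, Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

\bibitem{Rio} I. Rios,
\emph{Unfolding homoclinic tangencies inside horseshoes: hyperbolicity,
fractal dimensions and persistent tangencies},
Nonlinearity \textbf{14} (2001), 431--462.

\bibitem{Woj} M. Wojtkowski,
\emph{Invariant families of cones and Lyapunov exponents},
Ergodic Theory Dynam. Systems \textbf{5} (1985), 145--161.

\end{thebibliography}

\end{document}
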